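\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PV}{\mathbb{P}V}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}{Remark}
\newtheorem*{thmN}{Theorem}

\title{Global dynamics and rigidity of outer contact billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chavez-Caliz and Jackman showed that outer contact billiards generate local contactomorphisms of $\RP^{2n-1}$. We determine exactly which contactomorphisms arise in this way. Over a smooth convex table of positive curvature we obtain a global contactomorphism, all of whose orbits run from one singular point of the table to the other.

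We then treat the contact analogs of the Ivrii and Birkhoff--Poritsky conjectures, in every dimension. A $C^1$ convex table has no non-degenerate periodic orbit of any period. Every quadric is completely integrable, and a smooth convex table of positive curvature is completely integrable if and only if it is an ellipsoid. Without convexity, both conjectures are false.
\end{abstract}

\tableofcontents

\section{Introduction}

Outer billiards go back to B.~Neumann \cite{Neu} and J.~Moser \cite{Mos}: a point outside a plane oval moves along a tangent line to its mirror image in the point of tangency. S.~Tabachnikov \cite{Tab95} carried the construction over to convex hypersurfaces of symplectic vector spaces, and tables of any codimension were treated in \cite{ACT}.

An odd-dimensional version was found recently by A.~Chavez-Caliz and C.~Jackman \cite{CJ}. Their table is a hypersurface in the projectivization of a symplectic vector space. Points move along its characteristic lines, and the reflection is a harmonic conjugation. They proved that this correspondence is a contactomorphism wherever it is a local diffeomorphism, and that no other reflection rule has this property for all tables at once. In $\RP^3$ they also integrated the quadratic tables, excluded period $3$, and found the only quadric with an orbit of period $4$.

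Their general theorem is local, and it goes from tables to maps. This leaves the question: {\em which contactomorphisms are billiards, and how do they behave in the large?} Call a table an {\em ovaloid} if it is smooth and bounds a convex body in an affine chart, with positive definite second fundamental form. We prove the following (precise statements are in \S\S\ref{sec:Exs}--\ref{sec:Int}).

\begin{thmN}
In $\RP^{2n-1}$, for every $n\ge2$:
\begin{enumerate}
\item A germ $F$ of a diffeomorphism without fixed points is an outer contact billiard map, over a possibly singular table, if and only if it is a coorientation preserving contactomorphism and each $F(Z)$ lies in the contact hyperplane of $Z$. The map determines the table up to polarity. Over each single table, harmonic conjugation is the only non-trivial contact reflection rule.
\item Over an ovaloid, the correspondence consists of a contactomorphism between two explicit open sets, together with its inverse. The ovaloid has exactly two singular points. All orbits tend to one of them in the future and to the other in the past.
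\item No $C^1$ convex table has a non-degenerate periodic orbit.
\item Every quadric is completely integrable, and the only completely integrable ovaloids are the ellipsoids.
\item There are closed connected tables with an open set of non-degenerate $4$-periodic points, and closed connected completely integrable tables that are not quadrics.
\end{enumerate}
\end{thmN}

This answers Questions 1, 5 and 10 of \cite[\S6]{CJ}, and Question 8, on singular points, for ovaloids. Question 10 asks for the analogs of the conjectures of Ivrii \cite{Ivr} and Birkhoff--Poritsky \cite{Por}. By items 3--5, both hold for ovaloids and both fail for general tables. No general definition of integrability is fixed in \cite{CJ}. We use Liouville integrability by smooth contact Hamiltonians (Definition \ref{def:Int}), which is what the quadrics studied there satisfy. For smooth ovaloids the integrals are needed only near the two singular tangent hyperplanes. For analytic ones, any neighborhood of the table, or even of one singular point, is enough. We do not settle the case of a smooth ovaloid with integrals given only near the table.

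For comparison, planar outer billiards are known to be ellipses when they are totally integrable \cite{Bia} or polynomially integrable \cite{GS}, and a proof of the near-boundary Birkhoff conjecture for planar inner billiards appears in the preprint \cite{OAI}. Open sets of periodic orbits occur for projective billiards; see \cite{Gon} and its references. Our proofs do not use these results. They rest on a feature of the contact case: the two singular points of a convex table provide a Lyapunov function.\\

Section~\ref{sec:defi} sets up the definitions. Section~\ref{sec:Exs} deals with quadrics and with the counterexamples of item 5. In Section~\ref{sec:periodic} we construct the Lyapunov function and exclude periodic orbits (Theorem \ref{thm:NoPer}). Section~\ref{sec:Cont} contains the local characterization (Theorems \ref{thm:Char} and \ref{thm:Uniq}) and the global description over ovaloids (Theorem \ref{thm:Global}). The rigidity of ellipsoids (Theorem \ref{thm:BP}) is proved in Section~\ref{sec:Int}, and Section~\ref{sec:questions} lists what remains open.

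\section{Outer contact billiards}\label{sec:defi}

Let $(V,\omega)$ be a real symplectic vector space of dimension $2n\ge4$, and write $[z]\in\PV$ for the line spanned by $z\neq0$. The contact hyperplane at $Z=[z]$ is $\xi_Z=z^\omega$. For a local lift $z$, the form $\omega(z,dz)$ is a contact form for $\xi$. Multiplying the lift by a function $\rho$ multiplies this form by $\rho^2$, so $\xi$ has a preferred coorientation. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$. Tables are smooth hypersurfaces unless we say otherwise. The next definition restates \cite[Definitions 2.2 and 2.3]{CJ} in terms of vectors.

\begin{defi}
A {\em conjugate pair} of a table $\Sigma\subset\PV$ is a pair $(q,p)$ of non-zero vectors such that $[q]\in\Sigma$ and $p^\omega$ is the tangent hyperplane of $\Sigma$ at $[q]$. The points $[p]$ form the {\em polar surface} $\Sigma'$. The point $[q]$ is {\em singular} if $[p]=[q]$. Otherwise the pair is {\em independent}, it spans the {\em characteristic line} at $[q]$, and the points
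\[ Z=[q-p],\qquad Z'=[q+p] \]
are in {\em outer contact billiard correspondence}.
\end{defi}

Along a smooth family of conjugate pairs we have $\omega(p,q)=0$ and $\omega(p,dq)=0$, hence also $\omega(q,dp)=0$. So, for any functions $s,t$,
\begin{equation}\label{eq:Pull}
\omega\big(sq+tp,\,d(sq+tp)\big)=s^2\,\omega(q,dq)+t^2\,\omega(p,dp).
\end{equation}
This is the computation behind \cite[Theorem 5.1]{CJ}. It applies equally to the following objects.

\begin{defi}
The manifold $\mathcal F=\{([q],[p]):\omega(p,q)=0\}$ of contact elements of $\PV$ has dimension $4n-3$ and carries the contact structure $\omega(p,dq)=0$. A {\em generalized table} is a Legendrian submanifold $\Lambda\subset\mathcal F$, and its conjugate pairs are the lifts of its points. Exchanging $q$ and $p$ gives the {\em polar} table, which has the same correspondence.
\end{defi}

Thus the generalized tables include hypersurfaces, submanifolds of higher codimension (through their conormal bundles, as in \cite{ACT}), and wave fronts.

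\begin{defi}
An {\em orbit} is a sequence of points, each in correspondence with the next. It is {\em non-degenerate} if no three consecutive points are collinear.
\end{defi}

Some such condition is needed, because the correspondence is symmetric and an orbit can always retrace its steps. Over a strictly convex table, retracing a step is the only way to be degenerate.

\begin{defi}\label{def:Int}
Let $U\subset\PV$ be open. An {\em integral on $U$} is a smooth function $H$ on $\{z\ne0:[z]\in U\}$ such that $H(tz)=t^2H(z)$ for all $t\neq0$, and
\[ H(q-p)=H(q+p) \]
for all independent conjugate pairs with $[q-p],[q+p]\in U$. The table is {\em completely integrable on $U$} if it has $n$ Poisson commuting integrals on $U$ whose differentials are independent on a dense set. When $U$ is not mentioned, $U=\PV$.
\end{defi}

An integral is a contact Hamiltonian whose flow commutes with the billiard, and the quotient of two integrals is an invariant function on $\PV$. The invariant pencils of \cite[Proposition A.2]{CJ} are spanned by two such integrals.

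\section{Examples}\label{sec:Exs}

\subsection{Quadrics}

Let the table be the regular part of $\{Q=0\}$, for a quadratic form $Q$. Its conjugate pairs are $(q,\sigma X_Q(q))$ with $\sigma\ne0$. The following extends the integrability proved in \cite{CJ} for $\RP^3$, and observed there for one family in $\RP^5$.

\begin{prop}\label{prop:Quad}
Every quadratic table is completely integrable, with quadratic integrals.
\end{prop}
\begin{proof}
By a theorem of Williamson \cite{Wil} (see also Ko\c cak \cite{Koc}), for every real quadratic form $Q$ on $V$ there are $n$ functionally independent quadratic forms that Poisson commute with $Q$ and with each other. If $H$ is one of them and $p=\sigma X_Q(q)$, then $H(q+p)-H(q-p)=2\,dH_q(p)=0$.
\end{proof}

\subsection{Open sets of periodic orbits}

Two commuting billiard maps produce quadrilateral orbits. This mechanism is familiar in the plane \cite{Tab94,Glu}. Here it already occurs for two branches of the correspondence of one quadric.

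\begin{prop}\label{prop:Ivrii}
For every $n\ge2$ there is a closed connected table in $\RP^{2n-1}$ such that all points of some non-empty open set lie on non-degenerate $4$-periodic orbits. For $n\ge3$ the table can be a non-singular quadric.
\end{prop}
\begin{proof}
Take $V=\C^n$ with its standard form, and $Q=\sum a_j|z_j|^2$ with all $a_j\neq0$. The conjugate pairs are $(q,\sigma Aq)$, where $A=\operatorname{diag}(ia_j)$. Putting $z=q-\sigma Aq$, we see that $[z]$ is in correspondence with $[T_\sigma^{\pm1}z]$, where $T_\sigma=(1+\sigma A)(1-\sigma A)^{-1}$, as soon as $s=\sigma^2>0$ satisfies
\begin{equation}\label{eq:Root}
\sum_j\frac{a_j|z_j|^2}{1+s\,a_j^2}=0 .
\end{equation}
All the maps $T_\sigma$, for all such quadrics, commute and preserve each $|z_j|$. So if $T,\tilde T$ come from two solutions of \eqref{eq:Root} at $z$, for the same quadric or for two different ones, then
\[ [z],\quad [Tz],\quad [T\tilde Tz],\quad [\tilde Tz] \]
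is a closed orbit. It is non-degenerate if $z,T^{\pm1}z,\tilde T^{\pm1}z$ are independent over $\R$ for all choices of signs. Independence is an open condition, and simple roots of \eqref{eq:Root} persist. It is therefore enough to find one suitable $z$.

For $n\ge3$ take $(a_j)=(1,-2,3,4,\dots,n)$. In the expansion
\[ \frac{(s-1)(s-2)}{(1+s)(1+4s)(1+9s)}=\frac{w_1}{1+s}+\frac{w_2}{1+4s}+\frac{w_3}{1+9s} \]
the signs of $w_1,w_2,w_3$ are $+,-,+$. Choose $z$ with $a_j|z_j|^2=w_j$ for $j\le3$ and $z_j=0$ otherwise. Then $s=1,2$ are simple roots. Since $T_\sigma^{\pm1}=2(1\mp\sigma A)^{-1}-1$, a dependence as above would give a non-zero real polynomial $P$ of degree at most $2$ with $P(A)z=0$. This is impossible, as $P$ would vanish at $\pm i$ and $\pm2i$.

For $n=2$ take the two disjoint tori $(a_1,a_2)=(1,-c)$, $c=2,3$, and $z=(1,1)$. The root $s=1/c$ is simple, and the corresponding maps send $z$ to $e^{\pm i\theta_c}(1,-1)$, where $\theta_c=2\arctan c^{-1/2}\in(0,\pi/2)$. Independence follows from $\theta_2\ne\theta_3$. Finally, join the tori by a thin tube away from the four reflection points.
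\end{proof}

\begin{rmk}
A coorientation of the table fixes the sign of $p$ relative to $q$, and so directs the orbits. This does not save the conjecture. The example uses only four disjoint small discs of the table, and these, cooriented at will, lie on a single embedded cooriented sphere.
\end{rmk}

\subsection{Integrable quartics}

\begin{prop}\label{prop:Quartic}
For every $n\ge2$ there is a closed connected completely integrable table in $\RP^{2n-1}$ that lies on no quadric.
\end{prop}
\begin{proof}
Again $V=\C^n$. For $n\ge3$ take $\{\sum_{j<n}|z_j|^4=|z_n|^4\}$. In a conjugate pair each $p_j$ is a real multiple of $iq_j$. So the $n$ functions $|z_j|^2$ are commuting integrals.

For $n=2$ let $\mu:\C^2\to\R^3$ be the quadratic Hopf map, with $|\mu(z)|=|z|^2$. Let $M=\operatorname{diag}(1,2,-1)$, and let $\Gamma$ be one component of the spherical conic $\{m\in S^2:\langle Mm,m\rangle=0\}$. The table is the torus $\{\mu(z)/|z|^2\in\Gamma\}$, a Hopf table in the sense of \cite[\S5.2]{CJ}. Its cone is tangent to $q$ and $iq$ at $q$, so conjugate vectors $q,p$ are Hermitian orthogonal. Hence $|z|^2$ is an integral, and $\mu(p)=-k\mu(q)$ for some $k>0$. Therefore
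\[ \mu(q\pm p)=(1-k)\mu(q)\pm d\mu_q(p). \]
Since $p$ is tangent to the cone, $\langle M\mu(q),d\mu_q(p)\rangle=0$. So $\langle M\mu,\mu\rangle/|z|^2$ is a second integral. It commutes with $|z|^2$, and the two are independent on a dense set.

Suppose a real quadratic form vanishes on one of these tables. The tables are invariant under $z\mapsto e^{it}z$, so the Hermitian and the holomorphic parts of the form vanish on them separately. The holomorphic part vanishes on a real hypersurface, so it is zero. For $n=2$ a non-zero Hermitian part would put $\Gamma$ in a plane, but $\Gamma$ is not a circle. For $n\ge3$, invariance under the diagonal torus forces the Hermitian part to be diagonal. If non-zero, it would put an open piece of the cone $\sum_{j<n}I_j^2=I_n^2$ in a hyperplane of $\R^n$, which is impossible.
\end{proof}

In both examples a generic characteristic line has only simple tangency with the table, so the domain of the correspondence has non-empty interior.

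\section{Periodic orbits}\label{sec:periodic}

In this section $\Sigma$ is a {\em convex table}: a $C^1$ hypersurface bounding a compact convex body $K$ in some affine chart. Let $C\subset V$ be one of the two closed convex cones over $K$, and put
\[ C'=\{p\in V:\ \omega(p,q)\ge0\ \text{ for all } q\in C\}. \]
Both cones have interior and contain no line.

If $q\in C$ and $p\in C'$ are non-zero and $\omega(p,q)=0$, then $p^\omega$ supports $C$ at $q$, so $(q,p)$ is a conjugate pair. We call such a pair {\em positive}. Since $\Sigma$ is $C^1$, in a positive pair $q$ determines $p$ up to a positive factor. For an independent positive pair we call
\[ [q-p]\longrightarrow[q+p] \]
a {\em step}. Any two points in correspondence are joined by a step, in one direction or the other.

\begin{lemma}\label{lem:Game}
Every non-empty compact convex set $D\subset V$ contains a vector $e$ with $\omega(e,\cdot)\ge0$ on $D$.
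\end{lemma}
\begin{proof}
This is the classical fact that a symmetric zero-sum game has value zero. By von Neumann's minimax theorem for bilinear forms on compact convex sets,
$\max_e\min_{e'}\omega(e,e')=\min_{e'}\max_e\omega(e,e')$. The right side is non-negative, as one can take $e=e'$.
\end{proof}

\begin{lemma}
A convex table has exactly two singular points $P_\pm=[e_\pm]$, where $e_\pm$ spans the ray $C\cap\pm C'$. Moreover $\omega(e_+,e_-)>0$.
\end{lemma}
\begin{proof}
The singular points are the lines spanned by non-zero vectors of $C\cap\pm C'$. Lemma \ref{lem:Game}, applied to a compact base of $C$, gives such a vector $e_+\in C\cap C'$. If $e$ is another, then $\omega(e,e_+)$ and $\omega(e_+,e)$ are both non-negative, hence zero. So $(e_+,e)$ and $(e_+,e_+)$ are positive pairs, and $e\in\R_+e_+$. Replacing $\omega$ by $-\omega$ gives $e_-$. Finally $\omega(e_+,e_-)\ge0$. Equality would make both $(e_-,e_+)$ and $(e_-,-e_-)$ positive pairs, and then $C$ would contain a line.
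\end{proof}

Normalize $\omega(e_+,e_-)=1$, let $W=e_+^\omega\cap e_-^\omega$, and write
\[ z=v\,e_++u\,e_-+x,\qquad u=\omega(e_+,z),\quad v=\omega(z,e_-),\quad x\in W. \]
The singular tangent hyperplanes are $\Pi_+=\{u=0\}$ and $\Pi_-=\{v=0\}$. Replacing $\omega$ by $-\omega$ exchanges $e_+$ with $e_-$ and $u$ with $v$, and reverses all steps. We use this symmetry freely.

For a positive pair, the four numbers
\[ a=u(q),\qquad b=-u(p),\qquad c=v(q),\qquad d=v(p) \]
are non-negative, by the definition of $C'$. If $a=0$ then $(q,e_+)$ is a positive pair, and if $b=0$ then $(e_+,p)$ is one. In either case $[p]=P_+$. Thus
\begin{equation}\label{eq:Zero}
a=0\iff b=0\iff[p]=P_+,\qquad\qquad c=0\iff d=0\iff[p]=P_- .
\end{equation}
We also have
\begin{equation}\label{eq:uv}
u(q\mp p)=a\pm b,\qquad v(q\mp p)=c\mp d .
\end{equation}
Hence, when $a,b,c,d>0$, the function $L=|v/u|$, with values in $[0,\infty]$, increases strictly along the step:
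\begin{equation}\label{eq:Lyap}
L([q-p])=\frac{|c-d|}{a+b}<\frac{c+d}{|a-b|}=L([q+p]).
\end{equation}

\begin{lemma}\label{lem:Line}
Two steps with the same starting point, or with the same end point, lie on the same line. If $\Sigma$ is strictly convex, they coincide.
\end{lemma}
\begin{proof}
By symmetry, assume that $Z=[q_1-p_1]=[q_2-p_2]$. If $Z\in\Pi_+$, then $[p_1]=[p_2]=P_+$ by \eqref{eq:Zero} and \eqref{eq:uv}, so both steps lie on the line through $Z$ and $P_+$. This case does not occur for a strictly convex table, where $[p_i]=P_+$ forces $[q_i]=P_+$.

Otherwise $u(q_i-p_i)>0$, and after a positive rescaling $q_1-q_2=p_1-p_2$. Then
\[ 0=\omega(p_1-p_2,\,q_1-q_2)=-\omega(p_1,q_2)-\omega(p_2,q_1). \]
Both terms on the right are non-positive, so both vanish. Hence $(q_1,p_2)$ is a positive pair and $[p_1]=[p_2]$, which determines the line. Strict convexity also gives $[q_1]=[q_2]$.
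\end{proof}

\begin{thm}\label{thm:NoPer}
A convex table in $\RP^{2n-1}$ has no non-degenerate periodic orbit.
\end{thm}
\begin{proof}
Let $(Z_j)$ be such an orbit. By Lemma \ref{lem:Line}, the two steps at a vertex cannot both start there or both end there. Reversing the orbit if necessary, all steps are directed as $Z_j\to Z_{j+1}$.

Suppose that $Z_j\in\Pi_+$. Then the step from $Z_j$ has $[p]=P_+$, so $Z_{j+1}\in\Pi_+\setminus\{P_+\}$, and the next step also has $[p]=P_+$. Both steps lie on the line through $Z_{j+1}$ and $P_+$, against non-degeneracy. By symmetry, no vertex lies on $\Pi_-$. So $a,b,c,d>0$ at each step, and \eqref{eq:Lyap} contradicts periodicity.
\end{proof}

\section{Preserved contact structure}\label{sec:Cont}

A generalized table $\Lambda$ {\em generates} a germ $F$ if $Z=[q-p]$ and $F(Z)=[q+p]$ for independent conjugate pairs of $\Lambda$ depending smoothly on $Z$. The implication $(1)\Rightarrow(2)$ below is essentially \cite[Theorem 5.1]{CJ}.

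\begin{thm}\label{thm:Char}
Let $F$ be a germ at $Z_0\in\PV$ of a diffeomorphism, with $F(Z_0)\ne Z_0$. The following are equivalent:
\begin{enumerate}
\item $F$ is generated by a generalized table;
\item $F$ is a coorientation preserving contactomorphism, and $F(Z)\in\xi_Z$ for all $Z$.
\end{enumerate}
In this case the germ of the table is unique up to polarity. It is the image of $Z\mapsto([z'+z],[z'-z])$, where $z,z'$ are lifts of $Z,F(Z)$ with $\omega(z',dz')=\omega(z,dz)$. It comes from a hypersurface exactly when $Z\mapsto[z'+z]$ has rank $2n-2$ at $Z_0$.
\end{thm}
\begin{proof}
Assume (1), and put $z=q-p$, $z'=q+p$. Then $\omega(z,z')=0$, and $\omega(z',dz')=\omega(z,dz)$ by \eqref{eq:Pull}. This is (2).

Assume (2), and fix a lift $z$. For any lift $z'$ of $F$, the form $\omega(z',dz')$ is a positive multiple of $\omega(z,dz)$. So there is a lift, unique up to sign, for which the two forms are equal. Put $q=(z'+z)/2$ and $p=(z'-z)/2$. Equality of the forms, and the differential of $\omega(q,p)=\frac12\omega(z,z')=0$, give
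\[ \omega(q,dp)+\omega(p,dq)=0,\qquad \omega(q,dp)-\omega(p,dq)=0. \]
So the map $\Psi=([q],[p])$ into $\mathcal F$ pulls the contact form back to zero, and its rank is at most $2n-2$. If $d\Psi(\dot Z)=0$, then $\dot q\in\R q$ and $\dot p\in\R p$, so $\dot Z$ is tangent to the line through $[q]$ and $[p]$. The kernel of $d\Psi$ therefore has dimension at most one, and the rank is exactly $2n-2$. By the constant rank theorem, the image of the germ $\Psi$ is a Legendrian submanifold, and it generates $F$.

By the first paragraph, any table generating $F$ produces lifts with equal forms. It thus contains the image of $\Psi$, up to the change $z'\mapsto-z'$, which exchanges $[q]$ and $[p]$. The dimensions agree, so the germs are equal. The last assertion says that this Legendrian is immersed by the projection to $[q]$.
\end{proof}

\begin{rmk}
Neither the condition $F(Z)\in\xi_Z$ nor the one on coorientation can be dropped. The Hopf rotations $z\mapsto e^{it}z$, $0<t<\pi$, fail only the first. On $\C^2$ with $\omega=\operatorname{Re}(dz_1\wedge dz_2)$, the map $z\mapsto iz$ fails only the second.
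\end{rmk}

In \cite[Corollary 5.1]{CJ}, harmonic conjugation is singled out among rules that are required to work for all tables. In fact one table suffices. Parametrize a generalized table locally by independent conjugate pairs $(q(y),p(y))$, and put $E(y,s)=[q(y)+s\,p(y)]$.

\begin{thm}\label{thm:Uniq}
Suppose $E$ is a local diffeomorphism at $(y_0,s_0)$. There are exactly two germs of contactomorphisms at $E(y_0,s_0)$ that send each $E(y,s)$ into the characteristic line of $y$: the identity and the billiard map $E(y,s)\mapsto E(y,-s)$.
\end{thm}
\begin{proof}
Put $\alpha=\omega(q,dq)$ and $\beta=\omega(p,dp)$. By \eqref{eq:Pull}, $E$ pulls the contact form back to $\theta=\alpha+s^2\beta$, which is therefore a contact form near $(y_0,s_0)$. As $\theta(\partial_s)=0$, this gives
\[ 0\ne\theta\wedge\iota_{\partial_s}d\theta=2s\,\alpha\wedge\beta . \]
A map $E(y,s)\mapsto[\mu q(y)+\nu p(y)]$, with smooth $\mu,\nu$, pulls the contact form back to $\mu^2\alpha+\nu^2\beta$. This is proportional to $\theta$ exactly when $\nu=\pm s\mu$. Since $s_0\ne0$, the sign is constant. Both signs give contactomorphisms, because a map that pulls one contact form back to another is a local diffeomorphism.
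\end{proof}

\subsection{Ovaloids}\label{sec:Oval}

From now on $\Sigma$ is an ovaloid, and we keep the notation of Section~\ref{sec:periodic}. Let $K'\subset\PV$ be the projectivization of $C'$. By the usual duality of convex bodies, $\Sigma'=\partial K'$ is an ovaloid, and $[q]\mapsto[p]$ is a diffeomorphism $\Sigma\to\Sigma'$. Each of $K$ and $K'$ meets $\Pi_\pm$ only at $P_\pm$. Hence $a,b,c,d>0$ for all steps, and, for a fixed norm on $V$,
\begin{equation}\label{eq:Norm}
|q|\asymp a+c,\qquad |p|\asymp b+d .
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants.

Near $P_+$, the points of $\Sigma$ are the $[q(y)]$ with $y\in W$ small and
\begin{equation}\label{eq:Loc}
q(y)=e_++y+\varphi(y)e_-,\qquad p(y)=e_++\eta(y)-\psi(y)e_- .
\end{equation}
The pair $(q(y),p(y))$ is positive when $\omega(\eta(y),\cdot)=-d\varphi_y$ on $W$ and $\psi(y)=d\varphi_y(y)-\varphi(y)$, and we define $\eta,\psi$ in this way. If $\gamma$ is the quadratic part of $\varphi$, which is positive definite, then
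\begin{equation}\label{eq:Taylor}
\varphi=\gamma+O(|y|^3),\qquad\psi=\gamma+O(|y|^3),\qquad\eta=Gy+O(|y|^2),
\end{equation}
where $G=-X_\gamma$. Since $\omega(Gw,w)=-2\gamma(w)$, the map $G$ has no real eigenvalue. In particular $1\pm G$ are invertible.

\begin{thm}\label{thm:Global}
Let $\Sigma$ be an ovaloid and $\Omega=\PV\setminus(K\cup K')$.
\begin{enumerate}
\item The steps form the graph of a contactomorphism $F:\Omega\setminus\Pi_+\to\Omega\setminus\Pi_-$.
\item The map $F$ extends smoothly to $\Omega$, with $F(\Omega\cap\Pi_+)=P_+$.
\item With the convention $F(P_+)=P_+$, we have $F^k(Z)\to P_+$ as $k\to+\infty$, for every $Z\in\Omega$.
\end{enumerate}
Items 2 and 3 also hold for $F^{-1}$, with $\Pi_-$ and $P_-$.
\end{thm}

\begin{proof}[Proof of item 1]
A characteristic line meets $K$ only at $[q]$ and $K'$ only at $[p]$. With \eqref{eq:uv}, this shows that steps start in $\Omega\setminus\Pi_+$ and end in $\Omega\setminus\Pi_-$.

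Conversely, let $[z]\in\Omega$ with $u(z)>0$. We look for a skew analog of Moreau's decomposition \cite{Mor} of $z$ along two polar cones. Since $\pm z\notin C'$, the hyperplane $z^\omega$ meets the interior of $C$. Lemma \ref{lem:Game} gives a non-zero $q\in C\cap z^\omega$ with $\omega(q,\cdot)\ge0$ on $C\cap z^\omega$. We use Krein's extension theorem: if a subspace meets the interior of $C$, a linear functional on it that is non-negative on its intersection with $C$ extends to a functional that is non-negative on $C$. The extensions of $\omega(q,\cdot)|_{z^\omega}$ have the form $\omega(q-sz,\cdot)$. So $p=q-sz\in C'$ for some $s\in\R$, and $\omega(p,q)=0$.

If $s=0$, then $[q]=P_+$, which contradicts $\omega(q,z)=0$ and $u(z)\ne0$. So $s\ne0$, and $q,p$ are independent because $[z]\notin K$. Also $s\,u(z)=a+b>0$. Hence $z=q/s-p/s$ starts a step, which is unique by Lemma \ref{lem:Line}. By symmetry, each point of $\Omega\setminus\Pi_-$ ends exactly one step.

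It remains to show that the maps $(q,p)\mapsto q\mp p$, defined on the $2n$-manifold of independent positive pairs, are immersions. Locally write $C=\{f\ge0\}$, with $f$ smooth, regular, and homogeneous of degree one. Then $p=tX_f(q)$ with $t>0$. On $T_q\partial C$ the Hessian $d^2f$ is negative semidefinite with kernel $\R q$, and $\omega(\dot p,\dot q)=t\,d^2f(\dot q,\dot q)$. If $\dot q=\pm\dot p$, the left side vanishes. Then $\dot q\in\R q$, so $\dot p\in\R p$, and both are zero by independence.

Thus $\tilde F(q-p)=q+p$ defines a diffeomorphism lifting $F$. By \eqref{eq:Pull} it preserves $\omega(z,dz)$. So $\tilde F$ is symplectic and $F$ is contact.
\end{proof}

\begin{proof}[Proof of item 2]
For $w\in W\setminus0$, $m\in\R$ and small $\eps\ne0$, put
\begin{equation}\label{eq:Blow}
z=(\eps^{-1}+m)\,q(\eps w)-\eps^{-1}p(\eps w),\qquad z'=(\eps^{-1}+m)\,q(\eps w)+\eps^{-1}p(\eps w).
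\end{equation}
Then $F([z])=[z']$. The vector $z$ is smooth in $(\eps,m,w)$ across $\eps=0$, and by \eqref{eq:Taylor}
\[ v(z)=m,\qquad x(z)=(1-G)w+O(\eps),\qquad u(z)=2\eps\gamma(w)+O(\eps^2). \]
So $(\eps,m,w)$ are local coordinates near any point of $\{u=0,\ x\ne0\}$, and in them $\{u=0\}=\{\eps=0\}$. The vector $\eps z'$ is smooth too, and it equals $2e_+$ at $\eps=0$.
\end{proof}

\begin{proof}[Proof of item 3]
First consider a step from a point $Z$ where $L(Z)$ is large. Since $(a+b)/(c+d)\le1/L(Z)$, one of $a/c$ and $b/d$ is small. So one of $[q],[p]$ is close to $P_+$, and then both are. Hence $q=c\,q(y)$ and $p=d\,p(y)$ for a small $y$, and
\begin{equation}\label{eq:Near}
|y|^2\asymp\frac{a+b}{c+d}\le\frac1{L(Z)},\qquad q+p=(c+d)\big(e_++O(|y|)\big).
\end{equation}
It is therefore enough to prove that $L(Z_k)\to\infty$ along each orbit $Z_k=F^k(Z)$ that never meets $\Pi_+$.

Choose lifts $z_k=q_k-p_k$ with $z_{k+1}=\delta_k(q_k+p_k)$, where $\delta_k=\operatorname{sgn}(a_k-b_k)$. By \eqref{eq:uv}, the numbers $u_k=u(z_k)>0$ and $v_k=v(z_k)$ satisfy
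\[ u_{k+1}=u_k-2\min(a_k,b_k),\qquad |v_{k+1}|=|v_k|+2\min(c_k,d_k). \]
Suppose the increasing sequence $L(Z_k)$ is bounded. Then $a_k+b_k=u_k$ and $c_k+d_k=|v_{k+1}|$ have finite positive limits, and both minima are summable. By \eqref{eq:Norm} the pairs $(q_k,p_k)$ are bounded. Any limit pair has $ab=0$ and $a+b>0$, so by \eqref{eq:Zero} it has $p=0$ or $q=0$.

For large $k$ there are thus two possibilities. Either $p_k$ is small, $b_k<a_k$ and $d_k<c_k$; or $q_k$ is small and both inequalities are reversed. Since $\operatorname{sgn}(c_{k+1}-d_{k+1})=\operatorname{sgn}v_{k+1}=\delta_k$, the same possibility holds for all large $k$. Suppose it is the first. Then $\sum|p_k|<\infty$ and, for large $k$,
\begin{equation}\label{eq:Chain}
q_k+p_k=q_{k+1}-p_{k+1}.
\end{equation}
So $q_k$ converges to a point $q_\infty\in\partial C$ with $uv\ne0$, which is non-singular.

We rule this out by an argument in the spirit of Halpern's for inner billiards \cite{Hal}. With $f$ as in item 1, write $p_k=t_kX_f(q_k)$, so that $\sum t_k<\infty$. The smooth function $\kappa=-\frac12d^2f(X_f,X_f)$ is positive at $q_\infty$. Applying $f$ to \eqref{eq:Chain} gives
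\[ \kappa(q_k)\,t_k^2+O(t_k^3)=\kappa(q_{k+1})\,t_{k+1}^2+O(t_{k+1}^3). \]
Hence $t_{k+1}\asymp t_k$, then $|q_{k+1}-q_k|=O(t_k)$, and finally $t_{k+1}/t_k=1+O(t_k)$. The product of these ratios converges to a non-zero limit, which contradicts $t_k\to0$.

For the second possibility, $\delta_k=-1$ and \eqref{eq:Chain} holds with $q$ and $p$ exchanged. The same argument then applies to the ovaloid $\Sigma'$.
\end{proof}

\section{Integrable tables}\label{sec:Int}

\begin{thm}\label{thm:BP}
Let $\Sigma$ be an ovaloid and $U\subset\PV$ an open set. Assume that either
\begin{itemize}
\item[(a)] $U$ contains $\Pi_+\cup\Pi_-$ (for instance, $U=\PV$), or
\item[(b)] $\Sigma$ is real analytic and $U$ contains one of its singular points.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is an ellipsoid;
\item $\Sigma$ is completely integrable on $U$;
\item $\Sigma$ has an integral on $U$ whose differential does not vanish at some singular point in $U$.
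\end{enumerate}
\end{thm}

By item 3, a single integral having $\Sigma$ as a regular zero level already forces an ellipsoid. The proof takes four lemmas. A function is {\em flat} at a point if its Taylor series there is zero.

\begin{lemma}\label{lem:Jet}
Let $H$ be an integral on a neighborhood of $P_+$. Let $B=\frac12d^2H_{e_+}$ and $H_0(z)=B(z,z)$. Then $H-H_0$ is flat at $e_+$, and $y\mapsto B(q(y),p(y))$ is flat at $0$.
\end{lemma}
\begin{proof}
By Euler's identity, $R=H-H_0$ has zero $2$-jet at $e_+$. Since $H$ is an integral,
\begin{equation}\label{eq:R}
R(q-p)-R(q+p)=4B(q,p)
\end{equation}
for conjugate pairs with $[q\pm p]$ in the domain of $H$.

As $R(z)=v^2R(z/v)$, the Taylor series of $R$ in $(x,u)$ is a sum of terms $S(x)u^jv^{2-i-j}$, with $S$ a homogeneous polynomial of degree $i$ and $i+j\ge3$. Give such a term the weight $i+2j$. If $R$ is not flat, its part of lowest weight $N$ is
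\[ \sum_jS_j(x)\,u^jv^{2-N+j},\qquad\deg S_j=N-2j,\quad N-j\ge3 . \]
Fix $w\in W\setminus0$. For $|t|<1/2$, \eqref{eq:Taylor} gives $R(q(\eps w)+tp(\eps w))=\eps^N\Phi(t)+O(\eps^{N+1})$, where
\[ \Phi(t)=\sum_j\frac{S_j\big((1+tG)w\big)\,\gamma(w)^j\,(1-t)^j}{(1+t)^{N-j-2}} . \]
Apply \eqref{eq:R} to the pairs $(q(\eps w),tp(\eps w))$. It shows that the rational function $\Phi(t)-\Phi(-t)$ is linear in $t$. Now let $j$ be the least index with $S_j\neq0$, and choose $w$ with $S_j((1-G)w)\ne0$. Then $\Phi(t)$ has a pole of order $N-j-2\ge1$ at $t=-1$, whereas $\Phi(-t)$ is regular there. This is a contradiction, so $R$ is flat. The second claim follows from \eqref{eq:R} for the pairs $(q(y),\frac12p(y))$.
\end{proof}

\begin{lemma}\label{lem:Form}
Let $H$ be an integral on $U\supset\Pi_+\cup\Pi_-$. Then $H-H_0$ is flat along $\{u=0\}$ and $\{v=0\}$, and
\[ H_0=h(x)+r_0\,uv, \]
where $r_0\in\R$ and $h$ is a quadratic form on $W$ that Poisson commutes with $\gamma$.
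\end{lemma}
\begin{proof}
For $z,z'$ as in \eqref{eq:Blow}, equation \eqref{eq:R} reads
\[ R(z)=R(z')+4\eps^{-1}(\eps^{-1}+m)\,B\big(q(\eps w),p(\eps w)\big). \]
Here $z'=(2\eps^{-1}+m)(e_++O(\eps))$. By Lemma \ref{lem:Jet}, the right side is $O(\eps^N)$ for all $N$. Since $(\eps,m,w)$ are local coordinates, $R$ is flat along $\{u=0,\ x\ne0\}$, and by continuity at all non-zero points of $\{u=0\}$.

The terms of orders $0,1,2$ of the flat function $B(q(y),p(y))$ give, in turn,
\[ B(e_+,e_+)=0,\qquad B(e_+,(1+G)y)=0,\qquad B(y,Gy)=0 . \]
So $H_0$ has no term $v^2$ and no terms mixing $v$ with $x$, and $h=H_0|_W$ commutes with $\gamma$.

By symmetry there is a quadratic form $H_0^-$, with no term $u^2$ and no terms mixing $u$ with $x$, such that $H-H_0^-$ is flat along $\{v=0\}$. The polynomial $H_0-H_0^-$ is flat at the non-zero points of $W$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:Flow}
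If $r_0\ne0$ in Lemma \ref{lem:Form}, then $\Sigma$ is the ellipsoid $\{uv=\gamma(x)\}$.
\end{lemma}
\begin{proof}
Scale $H$ so that $r_0=1$. The function $H-h$ vanishes on two transverse hyperplanes, so $H=h+uv\,r$ for a smooth function $r$ on $U$. Note that $X_{uv}=ve_+-ue_-$.

Take an independent positive pair $(q_0,p_0)$, with $p_0$ rescaled so that $c=d$. We claim that $a=b$. Write $q_0-p_0=x_0+u_0e_-$, where $u_0>0$ and $x_0\neq0$. On $\{v=0\}$ we have $X_H=X_{H_0}$, so the integral curve of $X_H$ through this vector is
\[ z(t)=e^{tX_h}x_0+e^{-t}u_0\,e_-,\qquad t\in\R . \]
The flow of $X_h$ preserves $\gamma$, so $|x(z(t))|\asymp1$, and $z(t)$ stays in the domain of $\tilde F$. Put
\[ z'(t)=\tilde F(z(t)),\qquad g(t)=(uv)(z'(t)). \]

We first estimate these as $t\to+\infty$. The pair $(q,p)$ with $z(t)=q-p$ has $c=d$ and $a+b=e^{-t}u_0$. By \eqref{eq:Norm}, $c$ is bounded away from zero. So $[q]\to P_+$, and $q=c\,q(y)$, $p=c\,p(y)$ with $y\to0$. From $x(z(t))=c\,(y-\eta(y))$ we get $c|y|\asymp1$. From $e^{-t}u_0=c\,(\varphi+\psi)\asymp c|y|^2$ we then get $|y|\asymp e^{-t}$. Consequently
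\begin{equation}\label{eq:Decay}
\operatorname{dist}([z'(t)],P_+)=O(e^{-t}),\qquad g(t)=2c^2(\varphi-\psi)=O(c^2|y|^3)=O(e^{-t}).
\end{equation}

Whenever $[z'(t)]\in U$, we have $H\circ\tilde F=H$ near $z(t)$. As $\tilde F$ is symplectic, $\dot z'=X_H(z')$ at such times, and
\begin{equation}\label{eq:ODE}
\dot g=-dH(X_{uv})=-\chi([z'(t)])\,g,\qquad\chi=dr(X_{uv}).
\end{equation}
The function $\chi$ is smooth on $U$. It vanishes at $P_+$, where $X_{uv}$ is radial. By \eqref{eq:Decay}, equation \eqref{eq:ODE} holds on some half-line $[t_0,\infty)$, and its coefficient is integrable there. A non-zero solution would have a non-zero limit, so $g=0$ on $[t_0,\infty)$.

At any zero of $g$ we have $[z'(t)]\in\Pi_+\subset U$, because $v(z'(t))>0$. So \eqref{eq:ODE} holds near each zero, and the set of zeros is open as well as closed. Thus $g(0)=0$, that is, $a=b$, as claimed.

Undoing the rescaling, every independent positive pair satisfies $\omega(p,X_{uv}(q))=bc-ad=0$. So $X_{uv}$ is tangent to $\partial C$, and $\Sigma$ is invariant under $(x,u,v)\mapsto(x,e^{-t}u,e^tv)$. Near $P_+$ the relation $bc=ad$ reads $\psi=\varphi$, or $d\varphi_y(y)=2\varphi(y)$. Since $\varphi$ is smooth at $0$, this gives $\varphi=\gamma$. The flow carries every point of $\Sigma\setminus\{P_-\}$ to $P_+$, and it preserves $uv-\gamma(x)$. Hence the closed hypersurface $\Sigma$ lies in the ellipsoid $\{uv=\gamma(x)\}$, and so equals it.
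\end{proof}

\begin{lemma}\label{lem:Flat}
An integral on a neighborhood $U$ of $P_+$ that is flat at $e_+$ vanishes on a non-empty open set.
\end{lemma}
\begin{proof}
By \eqref{eq:Lyap} and \eqref{eq:Near}, there is $L_0$ such that all forward iterates of a point of the open set
\[ U_0=\{Z\in (U\cap\Omega)\setminus\Pi_+:\ L(Z)>L_0\} \]
stay in $U$. This set is not empty, since $\Pi_+\setminus\{P_+\}\subset\Omega$. The points whose orbit meets $\Pi_+$ lie on countably many hypersurfaces. Take any other point of $U_0$, and use the lifts from the proof of Theorem \ref{thm:Global}. We showed there that $L(Z_k)\to\infty$, so $y_k\to0$. Flatness and \eqref{eq:Near} give
\[ |H(z_0)|=|H(q_k+p_k)|=O\big((c_k+d_k)^2|y_k|^5\big)=O\big(u_k^2\,|y_k|\big). \]
This tends to zero, because $u_k\le u_0$. By continuity, $H=0$ over $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BP}]
An ellipsoid $\{Q=0\}$ satisfies (2) by Proposition \ref{prop:Quad}, and (3) with the integral $Q$.

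For the converses we may assume $P_+\in U$. In case (b), let $H$ be an integral on $U$. The function $B(q(y),p(y))$ is analytic and flat, hence zero. Since $\Sigma$ is connected and analytic, $B(q,p)=0$ for all conjugate pairs. So $H_0$ is an integral on all of $\PV$, and Lemmas \ref{lem:Form} and \ref{lem:Flow} apply to it. In case (a) they apply to $H$ itself. Thus in both cases each integral $H$ has $H_0=h+r_0uv$, and $\Sigma$ is an ellipsoid if $r_0\ne0$. As $dH_{e_+}=r_0\,du$, and symmetrically at $e_-$, this proves $(3)\Rightarrow(1)$.

Assume (2), with integrals $H_1,\dots,H_n$, and suppose that $\Sigma$ is not an ellipsoid. Then each $H_i$ agrees to infinite order at $e_+$ with a quadratic form $h_i(x)$. The brackets $\{h_i,h_j\}$ are flat at $e_+$, so they vanish. The linear fields $X_{h_i}$ therefore commute, and they preserve both $\omega|_W$ and the positive definite form $\gamma$. The group preserving these two forms is compact, so it is conjugate to a subgroup of $\mathrm U(n-1)$. Its abelian subalgebras have dimension at most $n-1$. Hence some non-trivial linear combination of the $h_i$ is zero. The same combination of the $H_i$ is flat at $e_+$, and by Lemma \ref{lem:Flat} it vanishes on an open set. This contradicts the independence of the $dH_i$ on a dense set.
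\end{proof}

\begin{rmk}
Analyticity cannot be dropped in case (b). By \eqref{eq:Near}, an ovaloid that agrees with an ellipsoid near $P_+$ is completely integrable on a small neighborhood of $P_+$. Convexity cannot be dropped either, by Proposition \ref{prop:Quartic}.
\end{rmk}

\section{Open questions}\label{sec:questions}

\begin{enumerate}
\item \textbf{Smooth collars.} Suppose a smooth, non-analytic ovaloid is completely integrable on a neighborhood of the table. Is it an ellipsoid? Lemma \ref{lem:Jet} applies at each singular point, but our way of joining the two uses the hyperplanes $\Pi_\pm$.

\item \textbf{Hidden symmetries.} For an analytic ovaloid, each integral agrees to infinite order at $P_+$ with a quadratic integral. For a smooth ovaloid, is every integral on $\PV$ equal to a quadratic form over $\Omega$?

\item \textbf{Non-convex tables.} The tables of Proposition \ref{prop:Quartic} have continuous groups of projective symmetries, and the orbits of Proposition \ref{prop:Ivrii} come from commuting branches. Is there a completely integrable analytic table with no such symmetry? Is there an open set of periodic orbits over a table with at most two characteristic lines through each point?
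\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACT} P.~Albers, A.~Chavez Caliz, S.~Tabachnikov. {\em Outer symplectic billiards}. arXiv:2409.07990 (2024).

\bibitem{Bia} M.~Bialy. {\em Integrable outer billiards and rigidity}. arXiv:2306.12494 (2023).

\bibitem{CJ} A.~Chavez-Caliz, C.~Jackman. {\em Outer contact billiards}. arXiv:2608.19393 (2026).

\bibitem{Glu} A.~Glutsyuk. {\em On quadrilateral orbits in complex algebraic planar billiards}. Moscow Mathematical Journal 14.2 (2014): 239--289.

\bibitem{GS} A.~Glutsyuk, E.~Shustin. {\em On polynomially integrable planar outer billiards and curves with symmetry property}. arXiv:1607.07593 (2016).

\bibitem{Gon} J.~L.~Gonz\'alez. {\em Reflective projective billiards in the plane: odd periods, period five, and metric rigidity}. arXiv:2609.28817 (2026).

\bibitem{Hal} B.~Halpern. {\em Strange billiard tables}. Transactions of the American Mathematical Society 232 (1977): 297--305.

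\bibitem{Ivr} V.~Ya.~Ivrii. {\em Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}. Functional Analysis and its Applications 14.2 (1980): 98--106.

\bibitem{Koc} H.~Ko\c cak. {\em Linear Hamiltonian systems are integrable with quadratics}. Journal of Mathematical Physics 23.12 (1982): 2375--2380.

\bibitem{Mor} J.-J.~Moreau. {\em D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires}. C. R. Acad. Sci. Paris 255 (1962): 238--240.

\bibitem{Mos} J.~Moser. {\em Is the solar system stable?} Mathematical Intelligencer 1 (1978): 65--71.

\bibitem{Neu} B.~Neumann. {\em Sharing ham and eggs}. Iota, Manchester University (1959): 14--18.

\bibitem{OAI} OpenAI. {\em Rigidity of smooth billiards with a continuous caustic collar}. Preprint, github.com/openai/math (2026).

\bibitem{Por} H.~Poritsky. {\em The billiard ball problem on a table with a convex boundary---an illustrative dynamical problem}. Annals of Mathematics 51 (1950): 446--470.

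\bibitem{Tab94} S.~Tabachnikov. {\em Commuting dual billiard maps}. Geometriae Dedicata 53.1 (1994): 57--68.

\bibitem{Tab95} S.~Tabachnikov. {\em On the dual billiard problem}. Advances in Mathematics 115.2 (1995): 221--249.

\bibitem{Wil} J.~Williamson. {\em An algebraic problem involving the involutory integrals of linear dynamical systems}. American Journal of Mathematics 62 (1940): 881--911.

\end{thebibliography}
\end{document}
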